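\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\title{Khovanov spectra on three strands and hardness on four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Przytycki and Silvero conjectured that the Khovanov homology and the Khovanov spectra of a closed braid on a fixed number of strands can be computed in polynomial time, as its Jones polynomial can. We find the exact threshold for closed $n$-strand diagrams, that is, closures of words in the braid and Temperley--Lieb generators. For $n=3$, every Khovanov spectrum is a wedge of suspensions of spectra from one finite list, and the decomposition can be found in polynomial time. This proves the conjecture on spectra for closed $3$-braids. For $n=4$, computing Khovanov homology is $\#P$-hard over $\Z$ and over every field of characteristic other than $2$. The hard diagrams contain Temperley--Lieb generators, and we do not decide the conjecture for braid words on four or more strands.

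\tableofcontents

\section{Introduction}

This paper concerns the cost of computing Khovanov homology and its stable homotopy refinement when the number of strands is fixed. It starts from a conjecture of Przytycki and Silvero \cite{PS}.

\begin{conjecture}\label{conj}
Fix $n$. For closures of braid words on $n$ strands, the following can be found in time polynomial in the length of the word:
\begin{enumerate}
\item[(a)] the Khovanov homology;
\item[(b)] the homotopy types of the Khovanov spectra.
\end{enumerate}
\end{conjecture}

The Jones polynomial is $\#P$-hard in general \cite{JVW}. For fixed $n$ it can be computed in polynomial time by multiplying in the Temperley--Lieb algebra (compare \cite{MS}). That computation works equally well if the word contains the turnbacks $e_i$ as well as the crossings $\sigma_i^{\pm1}$. We call such a word an \emph{$n$-strand diagram}. Bar-Natan's algorithm \cite{BN2} also applies to this class.

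Przytycki and Silvero proved both parts of the conjecture for $4$-braids in the extreme quantum degree. Kelom\"aki and Sch\"utz \cite{KS}, building on \cite{Sc}, proved (a) for $3$-braids. They also proved it for every $n$ in a bounded number of extreme homological degrees, and remarked that they knew of no promising reduction from a hard problem. For spectra on three strands, earlier work treats torus links and their limit \cite{Wi,LOS,SW}. Our main results are the following.

\begin{theorem}\label{thm3}
There is a finite set $\mathcal F$ of finite spectra such that every Khovanov spectrum of a closed $3$-strand diagram is a wedge of suspensions of members of $\mathcal F$. Such a decomposition, with multiplicities written in binary, can be computed in polynomial time. In particular, Conjecture \ref{conj}(b) holds for $n=3$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\F$ be a field of characteristic other than $2$. Computing the dimensions of the groups $Kh^{i,j}(\,\cdot\,;\F)$ of a closed $4$-strand diagram is $\#P$-hard under polynomial-time Turing reductions. Hence so is computing integral Khovanov homology, or any description of the Khovanov spectra from which the Betti numbers can be read in polynomial time.
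\end{theorem}

Adding trivial strands gives the following dichotomy.

\begin{corollary}\label{cor}
Assume $P\neq P^{\#P}$. For closed $n$-strand diagrams, each of the two statements in Conjecture \ref{conj} is true if and only if $n\leq 3$.
\end{corollary}

Theorem \ref{thm4} is not a counterexample to Conjecture \ref{conj}, because our diagrams use turnbacks in an essential way (see Section \ref{secfinal}). It does show that a polynomial algorithm for $4$-braids could not also handle their partial resolutions, unless $P=P^{\#P}$.

The proof of Theorem \ref{thm4} builds a lexicographically ordered free abelian group out of tangle complexes. Local equivalence and the shape of our generators are borrowed from Floer theory \cite{St,DHST}. We also use the sliding of dots from \cite{HN,BS} and the maps relating the identity to the full twist from \cite{Ho,EH}.

The sections are arranged as follows. Section \ref{seckh} recalls tangle complexes and spectra. Section \ref{secloc} constructs the ordered group, and Section \ref{sectwist} studies long twist regions in diagrams. Section \ref{secout} outlines both proofs, which are carried out in Sections \ref{sec4} and \ref{sec3}. Section \ref{secfinal} lists what is left to do.

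\section{Khovanov homology}\label{seckh}

We use Bar-Natan's dotted cobordisms, in which two dots on one component give zero \cite{BN1,BN2}. A diagram and its complex are denoted by the same symbol, and $XY$ is $X$ stacked on top of $Y$. The identity tangle is $\one$. We write $\cap_i$ and $\cup_i$ for a cap and a cup in positions $i,i+1$, so that $e_i=\cup_i\cap_i$.

Homological and quantum shifts are written $t$ and $q$, and we put
$$z=tq^2.$$
A cobordism with $s$ saddles and $d$ dots is a map $T\to q^{s+2d}T'$. With $\one$ in homological degree $0$, the crossings are
$$\sigma_i=[\one\to qe_i],\qquad \sigma_i^{-1}=[q^{-1}e_i\to\one].$$
The braid relations then hold without shifts. The first and second Reidemeister moves give
\begin{equation}\label{moves}
\sigma_ie_i\simeq ze_i,\qquad \cap_3\sigma_2\sigma_3\simeq tq\,\cap_2,\qquad \sigma_3\sigma_2\cup_3\simeq tq\,\cup_2,
\end{equation}
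and the analogous formulas in other positions.

On two strands we omit the index $i$. For $n>0$,
\begin{equation}\label{twist}
\begin{aligned}
\sigma^n&\simeq[\one\to qe\xrightarrow{\delta_1}q^3e\xrightarrow{\delta_2}\cdots\xrightarrow{\delta_{n-1}}q^{2n-1}e],\\
\sigma^{-n}&\simeq[q^{1-2n}e\xrightarrow{\delta_{n-1}}\cdots\xrightarrow{\delta_1}q^{-1}e\to\one].
\end{aligned}
\end{equation}
The unlabelled arrows are saddles, and $\delta_i=y+(-1)^iy'$, where $y,y'$ are dots on the two arcs of $e$.

Let $h^{i,j}(X)$ be the homology of the closure of $X$. It is Khovanov homology, up to a shift that can be read from the diagram. For a braid of writhe $\omega$ we have $h^{i,j}=Kh^{i,j+\omega}$.

Lipshitz and Sarkar \cite{LS} construct finite spectra $\X^j$ with reduced cohomology $h^{*,j}$. Taking the mirror image gives the Spanier--Whitehead dual \cite{LLS1}. Lawson, Lipshitz and Sarkar \cite{LLS2} associate to a $3$-strand diagram $T$, viewed as a tangle with six ends, a graded module $\X(T)$ over a spectral arc algebra. We use the following properties.
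\begin{enumerate}
\item[(S1)] The morphism spectra of the arc algebra are finite wedges of $0$-spheres, and crossingless matchings give the representable modules. Singular chains take $\X(T)$ to Khovanov's complex of $T$ \cite{Kh}, in homological conventions.
\item[(S2)] Stacking with a diagram is an exact functor, and Reidemeister moves induce equivalences. Closing up is an exact functor that yields the spectra $\X^j$.
\item[(S3)] Each crossing gives a cofibre sequence, in which the resolution of lower homological degree is the submodule.
\end{enumerate}
A finite spectrum with cells in two adjacent dimensions is a wedge of Moore spectra (spheres included), and it is determined by its homology.

\section{Local equivalence of tangle complexes}\label{secloc}

In Sections \ref{secloc}, \ref{sectwist} and \ref{sec4} the coefficients are a field $\F$ with $2\ne0$. We work in the homotopy category of bounded complexes of $2$-strand tangles. These are complexes of graded projective modules over a finite-dimensional algebra \cite{Kh}, so the Krull--Schmidt theorem holds. Reflecting in a horizontal line and reversing arrows gives a two-sided dual $X^*$, with $\sigma^*=\sigma^{-1}$. All maps have degree zero.

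\subsection{Basic results}

\begin{definition}
A complex $W$ \emph{kills turnbacks} if $We\simeq0$. A map is \emph{local} if its cone kills turnbacks. A complex $X$ is \emph{normalized} if $Xe\simeq e\simeq eX$. For normalized complexes, $X\le Y$ means that there is a local map $X\to Y$.
\end{definition}

\begin{lemma}\label{kill}
If $W$ kills turnbacks, then $eW\simeq 0$, and $W^*$, $XW$ and $WX$ kill turnbacks for every $X$. Moreover $\sigma^nW\simeq W$, and every map from $W$ to a complex of shifted copies of $e$ is zero.
\end{lemma}

\begin{proof}
A bounded acyclic complex of free $\F[x]/(x^2)$-modules is contractible. So $We\simeq0$ and $eW\simeq0$ both say that $\cap W\cup$ is acyclic. The rest follows from \eqref{twist}, from duality, and from the fact that $Xe$ is a complex of copies of $e$.
\end{proof}

\begin{lemma}\label{group}
Identify $X$ and $Y$ when $X\le Y\le X$. Then the normalized complexes form a partially ordered group, in which $X^*$ is the inverse of $X$.
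\end{lemma}

\begin{proof}
By Lemma \ref{kill}, products of local maps are local. Let $\eta:\one\to X^*X$ be the unit. The triangle identity shows that $e\otimes X\otimes\eta$ is split injective. Its source and target are both equivalent to $e$, so it is an equivalence. As $eX\simeq e$, the map $\eta$ is local. The other unit and the two counits are treated in the same way.
\end{proof}

\subsection{The complexes $Y_a$}

Put $\Lambda=z^2\sigma^{-2}$. By \eqref{moves} it is normalized. By \eqref{twist}, $\Lambda^a$ has a model in homological degrees $[0,2a]$ whose first term is $qe$. The saddle into this term is a chain map $u:\one\to\Lambda$. Delooping shows that $u$ is local, also over $\Z$. Thus $u^a=u^{\otimes a}$ is a nonzero multiple of the saddle, and it spans $\Hom(\one,\Lambda^a)$.

Let $x$ be the dot on the right strand of $\one$, and let $x'$ be the dot on the left strand.

\begin{definition}
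For $a\geq1$ put
\begin{gather*}
K=\Cone\big(x:q^{-2}\one\to\one\big),\qquad C_a=q^{-2}\Cone(u^a),\\
Y_a=\Cone\big((u^a,x):q^{-2}\one\to q^{-2}\Lambda^a\oplus\one\big).
\end{gather*}
\end{definition}

The complex $Y_a$ lies in degrees $[-1,2a]$. There is an exact triangle
\begin{equation}\label{triY}
C_a[-1]\xrightarrow{\ xp\ }\one\xrightarrow{\ \iota_a\ }Y_a\longrightarrow C_a,
\end{equation}
where $p:C_a[-1]\to q^{-2}\one$ is the projection. Since $C_a$ kills turnbacks, $Y_a$ is normalized and $\one\le Y_a$. The dot $x$ is null-homotopic on $K$. So \eqref{triY} and its dual split after multiplication by $K$:
\begin{equation}\label{Ksplit}
KY_a\simeq K\oplus KC_a,\qquad KY_a^*\simeq K\oplus KC_a^*.
\end{equation}

Call $X$ \emph{pure} if $x\otimes X$ and $X\otimes x$ are homotopic. In that case $KX\simeq XK$. Products, duals and summands of pure complexes are pure. Moving a dot across a crossing changes its sign, up to homotopy. Hence a diagram is pure if its two right endpoints are joined by a strand that passes through an even number of crossings.

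\begin{proposition}\label{order}\
\begin{enumerate}
\item $Y_a\not\le\one$.
\item $Y_b$ is pure, and $Y_aY_b\simeq Y_bY_a$.
\item If $b_1,\dots,b_r\le a-3$, then $Y_{b_1}\cdots Y_{b_r}\le Y_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A local map $Y_a\to\one$ restricts to a pair $(f,c)$ on $q^{-2}\Lambda^a\oplus\one$, where $c$ is a nonzero scalar and $fu^a+cx=0$. The only component of $f$ is a multiple of the saddle $q^{-1}e\to\one$. So $fu^a$ is a multiple of $x+x'$, and it cannot equal $-cx$.

(2) Write $Y_b=\Cone(\beta:q^{-2}\one\to B)$. Let $\alpha:\one\to T$ be either $u^a:\one\to\Lambda^a$ or $x:\one\to q^2\one$. Then $TB=BT$.

The maps $u^b\otimes 1$ and $1\otimes u^b$ from $\Lambda^a$ to $\Lambda^{a+b}$ are homotopic. Indeed, they lie in a one-dimensional space, and both compose with $u^a$ to give $u^{a+b}\neq0$. Also, the powers of $\Lambda$ are pure. Hence $T\otimes\beta\simeq\beta\otimes T$ and $\alpha\otimes B\simeq B\otimes\alpha$.

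The first homotopy gives an equivalence $TY_b\simeq Y_bT$ that is the identity on $TB$; for $\alpha=x$ we take the identity. By the second, $\alpha\otimes Y_b$ and $Y_b\otimes\alpha$ agree on $B$. Their difference therefore factors through a map $q^{-2}\one[1]\to TY_b$.

As $TB$ lies in degrees $\ge0$, the space of such maps is the kernel of composition with $T\otimes\beta$ on $\Hom(\one,T)$. If $T=\Lambda^a$, this kernel is zero because $u^{a+b}\ne0$. If $T=q^2\one$, the space has basis $x,x'$, and the kernel is zero because $xx'\neq0$, $x^2=0$ and $u^bx\ne0$.

Thus $\alpha\otimes Y_b$ and $Y_b\otimes\alpha$ agree for both choices of $\alpha$. Taking cones gives $Y_aY_b\simeq Y_bY_a$.

(3) We suppress shifts. Let $Y=Y_{b_1}\cdots Y_{b_r}$ and $b=\max b_i$. Let $\iota:\one\to Y$ be the product of the $\iota_{b_i}$, with cone $C$ and connecting map $\partial:C[-1]\to\one$. Apply \eqref{Ksplit} to the factors from left to right. We find that $K\otimes\iota$ is split injective and that
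$$KC\simeq\bigoplus_i KC_{b_i}Y_{b_{i+1}}\cdots Y_{b_r}.$$
In particular $K\otimes\partial=0$. So $\partial$ vanishes after composition with $\kappa:\one\to K$, and $\partial=xg$ for some $g:C[-1]\to\one$.

We claim that $u^ag=0$. Put $n=b+2$. The complex $KC_{b_i}$ lies in degrees $[-2,2b]$. By Lemma \ref{kill}, $\Lambda^nKC_{b_i}\simeq z^{2n}KC_{b_i}$, which lies in degrees $\ge 2b+2$. Hence $u^n\otimes KC=0$, and so $u^n\otimes\kappa\otimes g=0$. It follows that $u^ng=(\Lambda^n\otimes x)g'$ for some $g'$, and
$$u^{n+1}g=(\Lambda^n\otimes ux)\,g'.$$

Let $\nu:\sigma^{-2}\to\sigma^{-4}$ be the inclusion of the complexes in \eqref{twist}. Its cone consists of copies of $e$. By Lemma \ref{kill}, composition with $\Lambda^n\otimes\nu$ is therefore injective on maps out of $C$. On the other hand $\nu ux\simeq 0$: half the saddle into degree $-3$ is a null-homotopy, since $\delta_2=y+y'$. So $u^{n+1}g=0$, which proves the claim.

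Thus $g$ factors through $p:C_a[-1]\to\one$, and $\partial$ factors through $xp$. The induced map of cones $Y\to Y_a$ carries $\iota$ to $\iota_a$, so it is local.
\end{proof}

\subsection{Detecting the identity}

Let $\lambda(X)\in\Z[t^{\pm1},q^{\pm1}]$ be the polynomial whose coefficient at $t^iq^j$ is the rank of the map
$$\Hom(t^iq^j\one,X)\longrightarrow\Hom(t^iq^j\one,qXe)$$
induced by the saddle. We have $\Hom(t^iq^j\one,X)=h^{i,j+2}(X)$. If $\mathcal P$ denotes the Poincar\'e polynomial of $h$, the skein exact sequence gives
\begin{equation}\label{lambda}
q^2(1+t)\,\lambda(X)=\mathcal P(X)+tq\,\mathcal P(Xe)-\mathcal P(X\sigma).
\end{equation}
Put
$$\Phi(X)=\lambda(XY_2)-\lambda(XY_2^*).$$
Both $\lambda$ and $\Phi$ are additive under direct sums.

Call a complex \emph{negligible} if it is a direct sum of complexes that kill turnbacks and complexes $ZK$ with $Z$ pure. This class is closed under duality, and under multiplication by pure complexes on either side.

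\begin{proposition}\label{detect}\
\begin{enumerate}
\item $\Phi$ vanishes on negligible complexes.
\item Let $Y$ be a product, in any order, of complexes $Y_a$ and $Y_a^*$ with $a\in\{6,10,14,\dots\}$. Then $\Phi(Y)=\varepsilon+\varepsilon'q^{-2}$ for some integers $\varepsilon,\varepsilon'$. We have $\varepsilon=1$ if each $Y_a$ occurs as often as $Y_a^*$, and $\varepsilon=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $\lambda$ vanishes on complexes that kill turnbacks. With \eqref{Ksplit}, this gives (1).

If $X$ is normalized, the target of the map defining $\lambda(X)$ is spanned by the saddle and the dotted saddle. These lie in degrees $(0,0)$ and $(0,-2)$. A map $f:\one\to X$ has nonzero image exactly when $f\otimes e\neq0$, that is, when $f$ is local. So the constant term of $\lambda(X)$ is $1$ if $\one\le X$, and $0$ otherwise.

In the group of Lemma \ref{group}, write $Y=\prod Y_a^{n_a}$, using Proposition \ref{order}(2). There are three cases.
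\begin{itemize}
\item If all $n_a$ vanish, then $\one\le YY_2$. By Proposition \ref{order}(1), $\one\not\le YY_2^*$. So $\varepsilon=1$.
\item If the nonzero exponent with largest $a$ is positive, Proposition \ref{order}(3) gives $\one\le YY_2^*\le YY_2$. So $\varepsilon=0$.
\item If that exponent is negative, the same proposition gives $YY_2^*\le YY_2\le Y_2^*$. As $\one\not\le Y_2^*$, again $\varepsilon=0$. \qedhere
\end{itemize}
\end{proof}

\section{Braid and Temperley--Lieb diagrams}\label{sectwist}

Call a $2$-strand tangle a \emph{block} if it equals $\cap_2v\cup_2$ for a $4$-strand diagram $v$. The closure of a product of blocks $\cap_2v_i\cup_2$ is the closure of the $4$-strand diagram $v_1e_2v_2e_2\cdots v_re_2$. Both $\sigma^n=\cap_2\sigma_1^ne_3\cup_2$ and $e=\cap_2e_1e_3\cup_2$ are blocks. So if $X$ is a product of blocks, all three links in \eqref{lambda} are closed $4$-strand diagrams.

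Let $D(n)$ be a $2$-strand tangle diagram containing a twist region $\sigma^n$. Let $D(\infty)$ be the diagram with $e$ in its place. By \eqref{twist}, for $n>0$,
\begin{align*}
D(n)&\simeq[D(0)\to E_1\to\cdots\to E_n],\\
D(-n)&\simeq[E_{-n}\to\cdots\to E_{-1}\to D(0)],
\end{align*}
where $E_{\pm i}=q^{\mp1}z^{\pm i}D(\infty)$. The arrow between $E_{\pm i}$ and $E_{\pm(i+1)}$ is $\delta_i$. We call the part formed by the $E$'s the \emph{tail}.

The twist region is \emph{good} if $D(\infty)$ is pure and both arcs of $e$ lie on a strand joining its two right endpoints, with an even number of crossings between them.

\begin{lemma}[Sliding Lemma]\label{slide}
The tail of a good twist region is isomorphic to the complex in which $\delta_i$ is replaced by $0$ for odd $i$ and by $2y$ for even $i$. The isomorphism is the identity on each copy of $D(\infty)$, plus terms pointing in the direction of the arrows.
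\end{lemma}

\begin{proof}
We move $y'$ to $y$ one crossing at a time. Number the copies in the direction of the arrows, so that the $i$-th copy has differential $(-1)^id$. Suppose the arrow leaving it is $y+\epsilon(-1)^iy'$, with $\epsilon=\pm1$.

Let $y''$ be the dot on the other side of the next crossing, and let $s$ be the reversed saddle at that crossing, with the usual sign. Then $ds+sd=y'+y''$. Moreover $s$ commutes with all dots, and $sy'=sy''$.

Let $\theta$ map each copy to the next one by $s$. Then $1-\epsilon\theta$ is an isomorphism to the complex whose arrows are $y-\epsilon(-1)^iy''$. Indeed, the components of the chain map equation from a copy to the next agree by the first identity. Those to the copy after next agree by the other two. An even number of such steps gives the result.
\end{proof}

\begin{lemma}[Tail Lemma]\label{tail}
Suppose that the twist region is good and that $D(0)$ has $c$ crossings. Let $n>n_0\ge c+1$, with $n_0$ odd. Then, up to a negligible direct summand, $D(\pm n)$ is equivalent to $D(\pm n_0)$ if $n$ is odd, and to $D(\pm n_0)\oplus E_{\pm n}$ if $n$ is even.
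\end{lemma}

\begin{proof}
Apply Lemma \ref{slide}. The isomorphism is compatible with truncating the tail at $n_0$. For $i>c+1$, the homological degrees leave no room for a component of the differential between $D(0)$ and $E_{\pm i}$. So the copies with $i>n_0$ split off. They form pairs joined by $2y$, each equivalent to a shift of $D(\infty)K$. If $n$ is even, the last copy is left over.
\end{proof}

\section{Main results and outline of their proofs}\label{secout}

For Theorem \ref{thm4}, we first show that a pretzel tangle with two columns realizes $Y_a$, up to negligible summands (Proposition \ref{pretzel}). We then build a block with two long twist regions of opposite signs. Its complex contains $Y_b$ at its highest degrees and $Y_a^*$ at its lowest (Proposition \ref{edge}), for independent parameters $a$ and $b$.

Given a bipartite graph, we use one such block for each edge. The product contains a summand for each set of edges. The class of that summand in the group of Lemma \ref{group} records the degrees of the vertices, and $\Phi$ counts the sets in which every degree is one. A suitable window of homological degrees excludes the parts of the blocks that we do not compute.

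For Theorem \ref{thm3}, we use Murasugi's normal form $\Delta^{2k}w$. When $w$ is alternating, the spectrum can have exponentially many cells. We split it into a wedge of Moore spectra and a piece of the spectrum of a torus link (Proposition \ref{alt}). The remaining normal forms have boundedly many cells in each quantum degree. Finiteness of the positive stable stems shows that their spectra depend periodically on the parameters (Proposition \ref{families}).

\section{Diagrams on four strands}\label{sec4}

\subsection{Pretzel tangles}

Let $T(a,b)=\cap_2\sigma_1^a\sigma_3^b\cup_2$, and put
$$P_a(N)=T(a,-N)\,\sigma^{-a}.$$
The link $\cap T(a,b)\cup$ is the $(2,a+b)$ torus link. If $|a+b|=1$, then $T(a,b)e$ is therefore equivalent to a single shifted copy of $e$. The case $a=2$ of the next result can be compared with the $(2,-3)$-pretzel tangle in \cite{KWZ}.

\begin{proposition}\label{pretzel}
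Let $a\ge2$ be even and let $N\ge a+1$ be odd. Then
$$P_a(N)\simeq qz^{-a}Y_a\oplus W,$$
with $W$ negligible. If $N=a+1$, then $W$ kills turnbacks.
\end{proposition}

\begin{proof}
Consider the twist region $\sigma_3^{-N}$. We have $T(a,\infty)=\sigma^a$, with $y$ and $y'$ at the top right and bottom right endpoints. So the region is good, and Lemma \ref{tail} reduces us to $N=a+1$. We apply Lemma \ref{slide} to the tail.

Substitute \eqref{twist} for $\sigma_1^a$ in $T(a,0)$. Every term is a shift of $\one$, with an extra circle in degree $0$. Cancelling the first arrow gives
$$T(a,0)\simeq q^{-1}\one\oplus V,$$
with $V$ in degrees $\ge2$.

In $T(a,-a)$, the copy $E_{-a}=qz^{-a}\sigma^a=q\Lambda^{-a/2}$ has no arrow to the rest of the tail. Consider its map to $T(a,0)$. By degrees, the only possible component is a multiple of the saddle from its term $q^{-2}e$ in degree $-1$ to $q^{-1}\one$. The differential entering that term is the sum of the two dots if $a\ge4$, and a saddle if $a=2$. In both cases its composite with the saddle is nonzero. So the multiple is zero, and
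\begin{equation}\label{split1}
T(a,-a)\simeq q\Lambda^{-a/2}\oplus T(a,-a+1).
\end{equation}

The dual of $T(a,-a)$ is $T(-a,a)$. This diagram is also obtained from $T(a,-a)$ by a half-turn about the vertical axis. The half-turn acts on complexes by left--right reflection, which fixes $\Lambda$. Hence $q^{-1}\Lambda^{a/2}$ is also a summand of $T(a,-a)$. The powers of $\Lambda$ are indecomposable, and no two of them are equivalent up to shift. So Krull--Schmidt gives
\begin{equation}\label{split2}
T(a,-a+1)\simeq q^{-1}\Lambda^{a/2}\oplus W'.
\end{equation}
Since $T(a,-a+1)e$ is a single copy of $e$, the complex $W'$ kills turnbacks.

By \eqref{split1} and \eqref{split2}, $T(a,-a-1)$ is the cone of a map
$$E_{-a-1}[-1]=q^{-1}\Lambda^{-a/2}\longrightarrow q\Lambda^{-a/2}\oplus q^{-1}\Lambda^{a/2}\oplus W'.$$
Its first component is $2x$. The second is $cu^a$ for a scalar $c$, because that space of maps is one-dimensional.

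By Lemma \ref{kill}, the third component amounts to a map from a shift of $\one$ in homological degree $-a$ to $W'$. It vanishes, because $W'$ is a summand of a complex in degrees $\ge-a+1$.

If $c$ were zero, $T(a,-a-1)e$ would have two nonzero direct summands, which is impossible. Therefore $T(a,-a-1)\simeq qY_a\Lambda^{-a/2}\oplus W'$. Multiplying by $\sigma^{-a}=z^{-a}\Lambda^{a/2}$ completes the proof.
\end{proof}

Dually, $P_a(N)^*=\sigma^aT(-a,N)$ is equivalent to $q^{-1}z^aY_a^*$, up to a negligible summand.

\subsection{A block with two options}

For even $a,b\ge2$ put
$$B_{a,b}(N,M)=\sigma^a\big(\cap_2\,\sigma_1^{-a}\,\sigma_3^{N}\,\sigma_2\,\sigma_3^{-M}\,\sigma_1^{b}\,\cup_2\big)\,\sigma^{-b}.$$
This complex lies in degrees $[-M-a-b,\ N+a+b+1]$. It is pure when $N$ and $M$ are even.

\begin{proposition}\label{edge}
Let $N\geq a+2$ and $M\geq b$ be even. The following hold up to negligible direct summands.
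\begin{enumerate}
\item If $N_0$ is odd and $M+2a+2b+2\le N_0<N$, then
$$B_{a,b}(N,M)\simeq q^{-1}z^{N+1-b}\,Y_b\ \oplus\ B_{a,b}(N_0,M).$$
\item If $M_0$ is odd and $N+2a+2b+2\le M_0<M$, then
$$B_{a,b}(N,M)\simeq q^{-1}z^{1+a-M}\,Y_a^*\ \oplus\ B_{a,b}(N,M_0).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $\sigma_3^N$ by $e_3=\cup_3\cap_3$. The two new arcs lie on the right strand, with $a+b+M+2$ crossings between them. So this twist region is good. We have $\cap_2\sigma_1^{-a}\cup_3=\sigma^{-a}$. By \eqref{moves}, $\cap_3\sigma_2\simeq tq\,\cap_2\sigma_3^{-1}$. Hence the resolved diagram is $tq\,P_b(M+1)$.

Now replace $\sigma_3^{-M}$ by $e_3$ instead. The number of crossings between the two arcs is $a+b+N+2$, so this region is good too. Since $\sigma_2\cup_3\simeq tq\,\sigma_3^{-1}\cup_2$, the resolved diagram is $tq\,P_a(N-1)^*$.

Both statements now follow from Lemma \ref{tail} and Proposition \ref{pretzel}.
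\end{proof}

\subsection{Counting perfect matchings}

\begin{proof}[Proof of Theorem \ref{thm4}]
Counting perfect matchings in bipartite graphs is $\#P$-hard \cite{Va}. Let $G$ be a bipartite graph with parts $U,V$ of size $k$, with $m$ edges and no isolated vertices. Give the vertices distinct labels $a_v\in\{6,10,\dots,A\}$, where $A=8k+2$. Put
\begin{gather*}
\Gamma=(2m+1)(2A+1),\qquad N_1=4\Gamma,\qquad M=12\Gamma,\qquad N=100m\Gamma,\\
N_0=M+4A+3\le13\Gamma,\qquad M_0=N_1+4A+3\le5\Gamma.
\end{gather*}
Write $P_v=P_{a_v}(a_v+1)$. Taking the factors in any fixed order, define
$$Z=\prod_{\substack{uv\text{ an edge}\\ u\in U,\ v\in V}}B_{a_v,a_u}(N,M)\ \prod_{u\in U}P_u^*\ \prod_{v\in V}P_v^{\deg v-1}.$$
This is a product of blocks, of size polynomial in $m$. By Proposition \ref{pretzel}, $\lambda(ZY_2)$ and $\lambda(ZY_2^*)$ are known monomial multiples of $\lambda(ZP_2(3))$ and $\lambda(ZP_2(3)^*)$. So by \eqref{lambda}, the Khovanov homologies of six closed $4$-strand diagrams determine $\Phi(Z)$.

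Let $d=kN-(m-k)M$, and call $[d-\Gamma,d+\Gamma]$ the \emph{window}. We claim that the number of perfect matchings of $G$ is
\begin{equation}\label{count}
\sum_{i\text{ in the window}}\big(\text{coefficient of }t^iq^{2i-2k}\text{ in }\Phi(Z)\big).
\end{equation}

All factors of $Z$ are pure, and so are their summands. By Proposition \ref{detect}(1) we may discard negligible summands of any factor. In particular we replace $P_v$ by $qz^{-a_v}Y_{a_v}$, and $P_u^*$ by $q^{-1}z^{a_u}Y_{a_u}^*$.

Together with $Y_2$ or $Y_2^*$, there are $2m+1$ factors. In the degree estimates below, each factor contributes an error of at most $2A+1$. So the total error is at most $\Gamma$.

\smallskip\noindent\emph{Step 1.}
Apply Proposition \ref{edge}(1) to every edge. Then $\Phi(Z)=\sum_S\Phi(Z_S)$, summed over all sets $S$ of edges. In $Z_S$, an edge $uv\in S$ contributes $q^{-1}z^{N+1-a_u}Y_{a_u}$, and every other edge contributes $B_{a_v,a_u}(N_0,M)$.

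The polynomial $\Phi(Z_S)$ is supported in homological degrees
$$[\,|S|N-mM-\Gamma,\ |S|N+mN_0+\Gamma\,].$$
This interval misses the window unless $|S|=k$. Assume from now on that $|S|=k$.

\smallskip\noindent\emph{Step 2.}
Truncating the tail gives a termwise split surjection
$$B_{a,b}(N_0,M)\longrightarrow B_{a,b}(N_1,M),$$
whose kernel lies in degrees $\ge N_1-M-2A$. Use it for each edge outside $S$, and call the resulting product $Z_S'$. After multiplication by $Y_2$ or $Y_2^*$, the kernel of $Z_S\to Z_S'$ lies in degrees $\ge d-\Gamma+N_1>d+\Gamma+1$. So $\Phi(Z_S)$ and $\Phi(Z'_S)$ agree in the window.

\smallskip\noindent\emph{Step 3.}
Apply Proposition \ref{edge}(2) to each factor $B_{a,b}(N_1,M)$ of $Z'_S$. A summand containing a factor $B_{a,b}(N_1,M_0)$ contributes only in degrees $\ge d-\Gamma+M-M_0>d+\Gamma$.

One summand remains, in which each edge $uv\notin S$ contributes $q^{-1}z^{1+a_v-M}Y_{a_v}^*$. It equals $q^{-2k}z^iY$, where $i$ lies in the window and $Y$ is a product as in Proposition \ref{detect}(2).

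Let $\deg_S$ denote degrees in the subgraph $S$. For $u\in U$, the net exponent of $Y_{a_u}$ in $Y$ is $\deg_Su-1$. For $v\in V$, that of $Y_{a_v}$ is
$$-(\deg v-\deg_Sv)+(\deg v-1)=\deg_Sv-1.$$
So $S$ contributes $1$ to \eqref{count} if it is a perfect matching, and $0$ otherwise. The term $\varepsilon'q^{-2}$ lies on a different diagonal and does not contribute.

This proves the claim. The last assertion of the theorem follows by taking $\F=\mathbb Q$.
\end{proof}

\section{Diagrams on three strands}\label{sec3}

Coefficients are now in $\Z$. Let $\Delta^2$ be the full twist, and put $\Omega=t^{-4}q^{-6}\Delta^2$. For a braid word $w$ and $k\ge0$, let $\X^j(k,w)$ be the spectrum of the closure of $\Omega^kw$ in quantum degree $j$. It is trivial unless $j$ is odd. If $w$ has writhe $\omega$, this is the $(-4k)$-th suspension of the Lipshitz--Sarkar spectrum of the closure of $\Delta^{2k}w$ in degree $j+12k+\omega$.

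\subsection{Periodicity}

Call a complex or a module \emph{reduced} if it is a finite iterated extension of shifts of crossingless diagrams other than $\one$.

\begin{lemma}\label{eigen}
If $C$ is a reduced complex, then $\Omega C\simeq C$. If $C$ is built from $e_1$ alone, then also $z^{-2}\sigma_1^2C\simeq C$.
\end{lemma}

\begin{proof}
The full twist is equivalent to the complex
$$\one\to q(e_1\oplus e_2)\to q^2(e_1e_2\oplus e_2e_1)\to q^4(e_1e_2\oplus e_2e_1)\to q^5(e_1\oplus e_2).$$
With suitable signs, the two saddles out of the last term define a chain map $f:\Omega\to\one$ (see \cite{CK,Ho}).

By \eqref{moves}, $\Omega e_i\simeq e_i$. The top term of $\Omega e_i$ contains $q^{-1}e_ie_i=e_i\oplus q^{-2}e_i$, and $f\otimes e_i$ is $\pm1$ on the first summand. So $f\otimes e_i$ is an equivalence. Every crossingless diagram other than $\one$ has the form $e_iT$. Hence $f\otimes C$ is an equivalence.

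The second statement follows in the same way from $u:\one\to\Lambda$.
\end{proof}

\begin{lemma}[Periodicity Lemma]\label{period}
If $\mathcal C$ is a reduced module, then $\Omega^p\mathcal C\simeq\mathcal C$ for some $p\geq1$. If $\mathcal C$ is built from $e_1$ alone, the same holds with $z^{-1}\sigma_1$ in place of $\Omega$.
\end{lemma}

\begin{proof}
Fix a bounded complex $P$ of crossingless matchings. We first show that only finitely many modules built from finitely many cells have chain complex equivalent to $P$, up to equivalence.

By (S1) and the usual Hurewicz argument, such a module has a cell structure with cellular complex $P$. Given one skeleton, each attaching map of the next is an element of a homotopy group of a finite spectrum, and its Hurewicz image is prescribed by $P$. The Hurewicz map of a finite spectrum has finite kernel. So there are finitely many choices at each of finitely many stages.

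By Lemma \ref{eigen}, all the modules $\Omega^k\mathcal C$ have equivalent chain complexes. Two of them are therefore equivalent, and $\Omega$ is invertible by (S2). The same argument applies to $z^{-2}\sigma_1^2$.
\end{proof}

Periodicity for the infinite $3$-strand twist was conjectured in \cite{LOS} and proved, by a more explicit method, in \cite{SW}. We need it for finite twists and in the presence of other letters.

\begin{proposition}\label{families}
Let $\mathcal W$ consist of finitely many braid words together with all the powers $\sigma_1^n$, $n\in\Z$. There is a finite set $\mathcal F_0$ of finite spectra with the following property. For $w\in\mathcal W$, every $\X^j(k,w)$ is a wedge of at most two suspensions of members of $\mathcal F_0$, and these can be found in polynomial time.
\end{proposition}

\begin{proof}
First fix $w$. Let $\mathcal C_r$ be the cofibre of $\X(\one)\to\X(\Delta^{2r})$, shifted by $t^{-4r}q^{-6r}$. It is reduced. For $k\ge r$ there is a cofibre sequence
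\begin{equation}\label{rec}
\Sigma^{-4r}\X^{j+6r}(k-r,w)\longrightarrow\X^j(k,w)\longrightarrow(\Omega^{k-r}\mathcal C_rw)^j,
\end{equation}
where $(\ )^j$ denotes the closure in quantum degree $j$. By Lemma \ref{eigen}, the homology of the last term does not depend on $k$.

Choose $c\geq3$ so that, for $|j|>c$, both $\X^j(0,w)$ and the last term with $r=1$ are trivial. Then
$$\X^j(k,w)\simeq\Sigma^{-4}\X^{j+6}(k-1,w)\qquad(|j|>c,\ k\geq 1).$$
Hence the spectrum is trivial for $j>c$. For $j<-c$, it is trivial or a suspension of one with $|j|\le c$.

Now let $|j|\le c$, and fix $r$ with $6r>2c$. The first term of \eqref{rec} is trivial, and the last is periodic in $k$ by Lemma \ref{period}. So a finite table describes all the spectra $\X^j(k,w)$. The recursion also shows that $\X^j(k,w)$ has a model of dimension at most $2j/3+c'$, for a constant $c'$.

It remains to treat the powers of $\sigma_1$ uniformly. By \eqref{moves}, for every $n\in\Z$ the cofibre of $\X(\sigma_1^n)\to\X(\sigma_1^{n+1})$ is $t^{n+1}q^{2n+1}\X(e_1)$. After multiplying by $\Omega^k$ and closing up, it is a wedge of $(n+1)$-spheres. It is trivial unless $|j-2n-1|\le2$.

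For $n'\le n''$, let $\mathcal D^j(n',n'')$ be the cofibre of $\X^j(k,\sigma_1^{n'})\to\X^j(k,\sigma_1^{n''})$. At most three steps contribute to it, and its cells have dimension at least $(j-1)/2$. If it is nontrivial, it equals $(\Omega^k\sigma_1^{n_0}\mathcal E_r)^j$. Here $|j-2n_0|\le3$, $r\le3$, and $\mathcal E_r$ is the cofibre of $\X(\one)\to\X(\sigma_1^r)$. By Lemma \ref{period}, a finite table describes these spectra as well, up to suspension.

For $j$ in a bounded interval, $\X^j(k,\sigma_1^n)$ does not depend on $n$ once $n$ is large and positive, or large and negative. So the first part of the proof applies to finitely many words. For large $|j|$ we use the cofibre sequences
\begin{align*}
\X^j(k,\one)\to\X^j(k,\sigma_1^n)\to\mathcal D^j(0,n)&\qquad(n\ge0),\\
\X^j(k,\sigma_1^n)\to\X^j(k,\one)\to\mathcal D^j(n,0)&\qquad(n<0).
\end{align*}
If $j\gg0$, then $\X^j(k,\one)$ is trivial. If $j\ll0$ and $n\ge0$, then $\mathcal D^j(0,n)$ is trivial. If $j\ll0$ and $n<0$, the last map is null because $2j/3+c'<(j-1)/2$. In that case
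$$\X^j(k,\sigma_1^n)\simeq\X^j(k,\one)\vee\Sigma^{-1}\mathcal D^j(n,0).\qedhere$$
\end{proof}

\subsection{Twisted alternating braids}

Let $w$ be a word in $\sigma_1^{-1}$ and $\sigma_2$ that contains both letters, and let $k\ge1$. We use three known computations, stated here in our gradings.
\begin{enumerate}
\item[(H1)] The groups $h^{i,j}(w)$ lie on the diagonals $j-2i=\pm1$. All torsion has order $2$ and lies on $j-2i=-1$ \cite{Lee,Sh}.
\item[(H2)] The groups $h^{i,j}(\Omega^k)$ vanish for $j-2i<-1$, except that $h^{0,-3}=\Z$. Also $h^{-1,-3}=\Z/2$. For $j\geq-1$ they are free and lie on $j-2i=\pm1$ \cite{CLSS}.
\item[(H3)] For $i\ne0,1$ we have $h^{i,j}(\Omega^kw)\cong h^{i,j}(w)\oplus h^{i,j}(\Omega^k)$. For $i=0,1$ the only other possibly nonzero groups are
\begin{align*}
h^{0,-1}&=h^{0,-1}(w), & h^{0,1}\oplus\Z&\cong h^{0,1}(w),\\
h^{1,1}&=h^{1,1}(w)\oplus\Z/2, & h^{1,3}&=h^{1,3}(w)\oplus\Z.
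\end{align*}
See \cite[Section 3]{KS} and \cite{Sc}.
\end{enumerate}

Put $d=(j-1)/2$. By (H1), $\X^j(0,w)$ has cells in dimensions $d$ and $d+1$ only. For $j\le-3$, let $\mathcal T^j$ be the $(d+1)$-skeleton of a minimal cell structure on $\X^j(k,\one)$. By (H2), it is the whole spectrum if $j\le-5$. If $j=-3$, it omits a single $0$-cell.

\begin{proposition}\label{alt}
If $j\ge-1$, then $\X^j(k,w)$ is a wedge of spheres and mod $2$ Moore spectra. If $j\le-3$, then
$$\X^j(k,w)\simeq\X^j(0,w)\vee\mathcal T^j.$$
\end{proposition}

\begin{proof}
For $j\ge-1$, (H1)--(H3) show that the cohomology lies in degrees $d$ and $d+1$. It is free in degree $d$, and all its torsion has order $2$. This gives the first statement.

Let $j\le-3$. Deleting the negative letters of $w$ leaves a power $\sigma_2^n$, and (S3) gives a map $\X(w)\to\X(\sigma_2^n)$ with reduced fibre. The positive letters affect only the degrees $j\ge-1$, as in the proof of Proposition \ref{families}. We obtain a cofibre sequence
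$$\mathcal A\longrightarrow\X^j(k,w)\longrightarrow\X^j(k,\one).$$

By Lemma \ref{eigen}, the homology of $\mathcal A$ is the same as for $k=0$. The spectrum $\X^j(0,\one)$ is trivial for $j\le-5$ and is $S^0$ for $j=-3$. So $\mathcal A$ has the homology of $\X^j(0,w)$, with one extra copy of $\Z$ in dimension $d+1=-1$ when $j=-3$. In particular $\mathcal A$ has a model with cells in dimensions $d$ and $d+1$.

Let $\X'$ be the pullback of $\X^j(k,w)$ to $\mathcal T^j$. It is the fibre of a map $\alpha:\mathcal T^j\to\Sigma\mathcal A$. The source has dimension at most $d+1$ and the target is $d$-connected. Thus $\alpha$ is an element of $H^{d+1}(\mathcal T^j;H_d\mathcal A)$. Consider the exact sequence
$$H_{d+1}\mathcal T^j\xrightarrow{\ \alpha_*\ }H_d\mathcal A\longrightarrow H_d\X'\longrightarrow H_d\mathcal T^j\longrightarrow0.$$

By (H3), $H_d\X'\cong H_d\mathcal A\oplus H_d\mathcal T^j$ as abstract groups. Comparing ranks shows that $\alpha_*$ has finite image. Comparing the orders of the torsion subgroups then shows that $\alpha_*=0$.

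A short exact sequence of finitely generated abelian groups splits if its middle term is isomorphic to the sum of the other two \cite{Mi}. So both parts of $\alpha$ in the universal coefficient sequence vanish. Hence $\alpha=0$ and $\X'\simeq\mathcal A\vee\mathcal T^j$. This settles the case $j\le-5$.

For $j=-3$, we still have to attach a $0$-cell along a map $(f,g):S^{-1}\to\mathcal A\vee\mathcal T^j$. By (H2), $H_{-1}\mathcal T^j=0$. By (H3), the result has $H_0=0$ and free $H_{-1}$. So $f$ represents a primitive class in $H_{-1}\mathcal A$.

Since $\mathcal A$ has dimension at most $-1$, the map $f$ has a left inverse. The result is therefore $\Cone(f)\vee\mathcal T^j$. Finally, $\Cone(f)$ is a wedge of Moore spectra with the homology of $\X^{-3}(0,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose first that the diagram is a braid. Its Murasugi normal form $\Delta^{2k}w$ \cite{Mu} can be computed in linear time, and its integral Khovanov homology in polynomial time \cite{KS}. Up to conjugation, $w$ is one of the following:
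\begin{itemize}
\item one of the words $\sigma_1\sigma_2$, $(\sigma_1\sigma_2)^2$ and $\sigma_1\sigma_2\sigma_1$;
\item a power of $\sigma_1$;
\item a word in $\sigma_1^{-1}$ and $\sigma_2$ containing both letters.
\end{itemize}
Passing to the mirror image dualizes the spectra, so we may assume $k\ge0$.

Proposition \ref{families} covers the first two cases. In the third, Proposition \ref{alt} (or (H1), if $k=0$) leaves two kinds of summands. The Moore spectra are counted by Khovanov homology, and $\mathcal T^j$ is obtained from Proposition \ref{families}. We let $\mathcal F$ consist of the sphere, the mod $2$ Moore spectrum, the members of $\mathcal F_0$, the finitely many skeleta $\mathcal T^{-3}$, and the duals of all these.

Now suppose that the diagram contains a turnback. Cutting at all turnbacks shows that its closure is a connected sum of $4$-plats, all attached along one component. It is therefore the split union of a trivial link and a non-split alternating link. Each split unknot replaces the spectra by two copies with shifted quantum degree.

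The spectra of the alternating link are wedges of spheres and mod $2$ Moore spectra. By \cite{Lee,Sh}, their multiplicities are given by explicit formulas in the Jones polynomial, the signature, and the distribution of the linking numbers between sublinks and their complements. The generating polynomial of this distribution is a product over the $4$-plats. So all three can be computed in polynomial time.
\end{proof}

The procedure for braids can be summarized as follows.

\medskip\hrule\medskip
\noindent\textbf{Input}: a braid word on three strands.

$\bullet$ Find its normal form $\Delta^{2k}w$, passing to the mirror image if $k<0$.

$\bullet$ If $w$ contains both $\sigma_1^{-1}$ and $\sigma_2$, compute Khovanov homology and apply Proposition \ref{alt}, or (H1) if $k=0$.

$\bullet$ Find the remaining summands by Proposition \ref{families}.

\noindent\textbf{Return} the wedge decompositions, dualized if the mirror image was taken.
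\medskip\hrule\medskip

\section{Concluding remarks and future directions}\label{secfinal}

\subsection{Braids on four strands}
Each edge block in Section \ref{sec4} contains a closed component, so our links have unboundedly many components. A closed $4$-braid has at most four. One might try to replace each turnback by a long twist region. However, the tails of good twist regions consist, apart from their ends, of complexes $ZK$, and $\Phi$ vanishes on these. Our argument therefore does not settle Conjecture \ref{conj} for $4$-braids.

\subsection{Other coefficients}
We divided by $2$ in Proposition \ref{order} and Lemma \ref{tail}, and used $2\neq0$ in Proposition \ref{pretzel}. Moreover, by \eqref{Ksplit} the complexes $Y_a$ differ from $\one$ only by a summand that kills turnbacks once the theory is reduced. So the proof says nothing about coefficients in $\Z/2$ or about reduced homology. It would be interesting to know whether these can be computed in polynomial time on four strands.

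\subsection{The finite list}
Lemma \ref{period} gives a period without computing it, and we have not written out the table in Proposition \ref{families}. By Proposition \ref{alt}, the only entries needed for twisted alternating braids are the spectra of the torus links $T(3,3k)$.

\end{document}
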